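# The critical time step of Langevin molecular dynamics with singular forces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the explicit Langevin integrators used in molecular dynamics, such as BAOAB, with no rejection, taming or regularization of the singularity. For particles with an $r^{-a}$ repulsive core, we prove that these schemes are stable and admit Talay–Tubaro expansions of all orders for $\exp(\delta^{-\kappa})$ steps of size $\delta$, for every $\kappa<2a/(a+2)$. For BAOAB with a non-integrable core in a periodic box, this exponent is sharp: in longer runs the measured mean energy diverges. The same exponent determines how many particles can be simulated stably at fixed density. For the Lennard-Jones potential, the critical step size is $(\log n)^{-7/12+o(1)}$ for a run of $n$ steps, and $(\log N)^{-7/12+o(1)}$ for a system of $N$ particles.

## 1. Introduction and results

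Molecular dynamics computes averages under the Gibbs measure $\mu\propto e^{-\beta H}$, where $H(x,v)=U(x)+|v|^2/2$, by discretizing
$$dx=v\,dt,\qquad dv=-\nabla U(x)\,dt-\gamma v\,dt+\sqrt{2\gamma/\beta}\,dW. \tag{1}$$
Here $\gamma,\beta>0$ are fixed. In applications $U$ is singular and the integrator is explicit. A single step can then land arbitrarily close to a collision. For Lennard-Jones forces, the expected energy is infinite after one step of BAOAB. We determine in what sense, for how long, and for how many particles the method nevertheless works.

### 1.1 Previous results

The exact dynamics (1) with singular $U$ is exponentially ergodic [HM, LuM, BGH]. For smooth potentials on a torus, splitting schemes have error expansions in the sense of Talay and Tubaro [TT, LMS].

For forces that are not globally Lipschitz, the long-time theory of explicit methods relies on changing the algorithm. One can discard trajectories [MT], add a Metropolis test [BV], or tame the drift [JM]. For potentials of polynomial growth, uniform-in-time weak error bounds were recently proved for a specially designed scheme [Ji] and for standard schemes applied to a mollified potential [CCHT].

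For singular potentials, the strongest weak error result I know is due to Journel [Jo]. He proves expansions for a first-order scheme that rejects moves to high energy. He leaves open whether an expansion holds without rejection, even in finite time and for bounded observables.

Crashes of the unmodified method have been measured and modelled in chemical physics [FTH]. I know of no previous theorem determining the run length or system size at which the method fails.

### 1.2 Setting

Positions lie in $\mathbb M$, which is $\mathbb R^D$ or a flat torus. We make three assumptions.

* **(U1)** $U\ge1$ is smooth on a connected open set $\mathcal D\subset\mathbb M$. Its sublevel sets are compact, and $\int e^{-bU}<\infty$ for all $b>0$.
* **(U2)** For some $s>-1/2$ and all $k\geq1$, $E\ge1$, we have $|\nabla^kU|\le C_kE^{1+ks}$ on $\{U\le E\}$.
* **(U3)** There is a smooth Lipschitz vector field $w$ on $\mathbb M$ with $|w|^2\le CU$ and $w\cdot\nabla U\ge U-C$ on $\mathcal D$.

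Set
$$\nu=\tfrac12+s,\qquad \theta=1/\nu .$$

A pair potential $u$ has a *core of order* $a>0$ if it is even, smooth away from $0$, and equal near $0$ to a smooth function plus $u_0(|y|)$, where
$$u_0(r)=b_0r^{-a}+\sum_{j=1}^{j_0} b_jr^{-a_j},\qquad b_0>0,\quad 0<a_j<a .$$
Section 2 verifies (U1)–(U3) for $U=\sum_{i<j}u(x^i-x^j)+\text{const}$ in dimension $d\ge2$, in a periodic box or with a confining potential added. In these cases
$$s=\frac1a,\qquad \nu=\frac12+\frac1a,\qquad \theta=\frac{2a}{a+2}.$$
This includes Lennard-Jones ($\theta=12/7$) and three-dimensional Coulomb repulsion ($\theta=2/3$). Polynomials of degree $p>2$ with positive definite leading part also qualify, with $s=-1/p$ and $w(x)=x$.

Define the substeps
$$A_h:\ x\mapsto x+hv,\qquad B_h:\ v\mapsto v-h\nabla U(x),\qquad O_h:\ v\mapsto e^{-\gamma h}v+\sqrt{(1-e^{-2\gamma h})/\beta}\;G,$$
where $G$ is a fresh standard Gaussian vector. We also allow the Euler form $v\mapsto(1-\gamma h)v+\sqrt{2\gamma h/\beta}\,G$ of $O_h$.

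One step of a *splitting scheme* is a fixed sequence of substeps $l=1,\dots,l_0$ of lengths $c_l\delta$. The weights $c_l$ are positive, and those of each letter sum to $1$. Examples are the scheme of [Jo] without rejection, and **BAOAB** [LM], which is $B_{\delta/2}A_{\delta/2}O_\delta A_{\delta/2}B_{\delta/2}$ with the exact $O$ substep.

The resulting chain is $Z_n=(x_n,v_n)$. If a force or an observable has to be evaluated outside $\mathcal D$, the chain goes to a cemetery state with energy $+\infty$.

Let $\mathcal L$ and $P_t$ be the generator and semigroup of (1). Let $\mathcal P$ be the class of smooth functions $f$ such that $f$ and each of its derivatives is bounded by a constant times a power of $H$. It contains the energy, the kinetic temperature and the virial pressure.

### 1.3 Results

**Theorem 1 (accuracy).** *Assume (U1)–(U3). Fix a splitting scheme, an initial state $z$, and $0<\kappa<\theta$. Let*
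$$\Omega_n=\{H(Z_k)\le\delta^{-\kappa}\text{ for all }k\le n\}.$$
*There is $c>0$ such that the following hold for all small $\delta$ and all $n\le\exp(c\delta^{-\kappa})$.*

*(a) $\mathbb P_z(\Omega_n^c)\le\exp(-c\delta^{-\kappa})$.*

*(b) For $f\in\mathcal P$ there are functions $\phi_j(t,z)$, independent of $\delta$ and $\kappa$, with $\phi_0=P_tf$, such that for every $J$*
$$\Big|\mathbb E_z[f(Z_n);\Omega_n]-\sum_{j=0}^J\delta^j\phi_j(n\delta,z)\Big|\le C\delta^{J+1}.$$
*As $t\to\infty$, $\phi_j$ converges exponentially fast to a constant $\mu_j(f)$, and $\mu_0(f)=\mu(f)$.*

*(c) If $n\delta\ge1$, then*
$$\Big\|\mathbf 1_{\Omega_n}\Big(\frac1n\sum_{k<n}f(Z_k)-\sum_{j=0}^J\delta^j\mu_j(f)\Big)\Big\|_{L^2}\le C\big(\delta^{J+1}+(n\delta)^{-1/2}\big).$$

*The constant $C$ does not depend on $n$ or $\delta$. For palindromic schemes with exact $O$ substeps, such as BAOAB, $\phi_1=0$ and $\mu_1=0$.*

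For bounded $f$, part (a) lets us drop $\Omega_n$ from (b). This answers Journel's question, over exponentially long times; see also Remark 8.

**Theorem 2 (breakdown).** *Consider BAOAB for $N\ge2$ particles in $(\mathbb R/L\mathbb Z)^d$, with a core of order $a>d\ge2$. Let $0<\kappa<\theta$. There is $c>0$ such that for all small $\delta$, all initial states, and all $n\ge\exp(\delta^{-\theta}|\log\delta|^4)$,*
$$\mathbb P\Big(\frac1n\sum_{k<n}H(Z_k)\le\delta^{-\kappa}\Big)\le\exp(-n^c).$$

The third result is uniform in the number of particles. Let $u$ have a core of order $a>3$ and vanish for $|y|\ge1$. A smoothly truncated Lennard-Jones potential, with its attractive well, is an example. Place $N=\rho L^3$ particles in $(\mathbb R/L\mathbb Z)^3$, where $L\geq10$ and the density $\rho>0$ is arbitrary and fixed. Write $r_{ij}$ for the pair distances, and define the local energies
$$h_i=\sum_{j\ne i}r_{ij}^{-a}\mathbf 1_{r_{ij}\le2},\qquad e_i=1+|v^i|^2+h_i .$$

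**Theorem 3 (large systems).** *Run BAOAB from $Z_0\sim\mu$. Fix $T>0$ and $1<\kappa<\theta$. There are $c,C,\delta_0>0$, independent of $N$, such that for $\delta<\delta_0$:*

*(a)* $\displaystyle \mathbb P\Big(\max_{n\delta\le T}\max_i e_i(Z_n)>\delta^{-\kappa}\Big)\le N\exp(-c\delta^{-\kappa})$;

*(b)* $\displaystyle \mathbb P\Big(\max_i e_i(Z_1)<N\Big)\le C\exp(-c\delta^{-\theta})+\exp(C\delta^{-\theta})\,N^{-(1-3/a)}$.

Substituting $\delta=(\log n)^{-\alpha}$ or $\delta=(\log N)^{-\alpha}$ in the three theorems gives the following.

**Corollary.** *Consider BAOAB for a periodic three-dimensional Lennard-Jones system with a smooth cutoff.*

1. *Fix $N$, run $n\to\infty$ steps, and take $\delta=(\log n)^{-\alpha}$. If $\alpha>7/12$, the time average of every $f\in\mathcal P$ converges in probability to $\mu(f)$. If $0<\alpha<7/12$, the time average of $H$ tends to infinity in probability.*
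2. *Fix $T$ and $\rho$, start in equilibrium, let $N\to\infty$, and take $\delta=(\log N)^{-\alpha}$. If $\alpha>7/12$, then with probability tending to one all local energies stay below a power of $\log N$ up to time $T$. If $0<\alpha<7/12$, then with probability tending to one some local energy is at least $N$ after a single step.*

The exponent has a simple meaning. A collision at energy $E$ lasts a time $E^{-1/2-1/a}$, and the largest energy encountered is logarithmic in $n$ or $N$. The method works when this hardest collision is resolved, and fails when it is not.

The results determine the exponent, but not the behaviour at the critical exponent itself. They treat large $n$ and large $N$ separately, and Theorem 3 concerns stability rather than bias. Logarithmic cores are not covered. Observables must grow polynomially in $H$, whereas [Jo] allows exponential growth for the scheme with rejection.

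**Methods.** Theorem 1 uses modified Hamiltonians [BG, HLW], with estimates that stay valid up to energy $\delta^{-\kappa}$. We combine them with a virial Lyapunov function in the tradition of [MSH, HM, LuM], and with derivative bounds for $P_t$ that are polynomial in $H$. Theorem 2 uses an area argument to construct a numerical orbit of small action that ends in an exact collision. Theorem 3 localizes the discretization error and applies Jarzynski's identity [Ja] to the work done by the integrator, a viewpoint taken from [SCC].

Throughout, $c$ and $C$ are positive constants independent of $\delta$, and $\delta$ is sufficiently small.

## 2. Particle systems satisfy the assumptions

On the torus, $U\asymp1+\sum_{i<j}r_{ij}^{-a}$ for a suitable additive constant. This gives (U2) with $s=1/a$. It also gives (U1), because the collision set has codimension $d\ge2$.

For (U3), choose a smooth $\chi\ge0$ with small support, equal to $1$ near $0$, and with $|r\chi'(r)|\le1/N$. This is possible because $\int_0 dr/r=\infty$. The field $g(y)=\chi(|y|)y$ satisfies $\nabla g\ge-\mathrm{Id}/N$. Put
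$$w^i=-\sum_{k\ne i}g(x^i-x^k).$$
If $y=x^i-x^j$ is small, then $|w^i-w^j|\le C|y|$ and
$$(w^i-w^j)\cdot y=-2|y|^2-\sum_{k\ne i,j}\big(g(x^i-x^k)-g(x^j-x^k)\big)\cdot y\le-|y|^2 .$$
Since $\nabla u(y)=-ab_0|y|^{-a-2}y+o(|y|^{-a-1})$, we obtain
$$w\cdot\nabla U=\sum_{i<j}(w^i-w^j)\cdot\nabla u(x^i-x^j)\ge c\sum_{i<j}r_{ij}^{-a}-C .$$
A multiple of $w$ therefore satisfies (U3).

In $\mathbb R^d$, suppose that $u$ and its derivatives are $O(1/|y|)$ at infinity, and add a one-body polynomial potential with positive definite leading part. Then (U1) and (U2) hold as before. The field $w$ is bounded, and $y\cdot\nabla u(y)\ge-C|y|^{-a}-C$. So a multiple of $x+C'w$, with $C'$ large, satisfies (U3).

## 3. Modified energies and stability

Write $\operatorname{ad}_Ff=\{F,f\}=\nabla_vF\cdot\nabla_xf-\nabla_xF\cdot\nabla_vf$. This is the derivative of $f$ along the Hamiltonian flow of $F$.

Let $H=\mathsf A+\mathsf B$ be any decomposition into smooth functions. Set $F_l=c_l\mathsf A$, $c_l\mathsf B$ or $0$, according as substep $l$ is of type $A$, $B$ or $O$. Indices are taken modulo $l_0$.

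**Lemma 4.** *For each $m$ there are functions $\tilde H_l=\sum_{j=0}^m\delta^jH_{l,j}$, where $H_{l,0}=H$ and $H_{l,j}$ is a universal homogeneous Lie polynomial of degree $j+1$ in $\mathsf A,\mathsf B$, with the following property. Wherever the flow $\varphi_t$ of $F_l$ exists up to time $\delta$,*
$$\tilde H_{l+1}\circ\varphi_\delta-\tilde H_l=\sum_{j=0}^m\delta^j\int_0^\delta\frac{(\delta-t)^{m-j}}{(m-j)!}\big(\operatorname{ad}_{F_l}^{m+1-j}H_{l+1,j}\big)\circ\varphi_t\,dt. \tag{2}$$
*In particular, $\tilde H_{l+1}=\tilde H_l$ at an $O$ substep.*

*Proof.* In the free algebra on $\mathsf A,\mathsf B$, form the Baker–Campbell–Hausdorff series
$$\mathcal H_l=\delta^{-1}\log\big(e^{\delta F_l}\cdots e^{\delta F_{l+l_0-1}}\big)=\sum_{j\ge0}\delta^jH_{l,j}.$$
The products for $l$ and $l+1$ are conjugate, so $\mathcal H_l=e^{\delta\operatorname{ad}_{F_l}}\mathcal H_{l+1}$. Expand $H_{l+1,j}\circ\varphi_\delta$ to order $m-j$ by Taylor's formula. The polynomial parts add up to $\tilde H_l$, and the remainders give (2). ∎

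Until Section 6 we take $\mathsf A=|v|^2/2$ and $\mathsf B=U$. Set
$$K=\delta^{-\kappa},\qquad\varepsilon=\delta K^\nu=\delta^{1-\kappa\nu},$$
and choose $m$ with $\varepsilon^m\le\delta$.

Let $S^p$ be the class of functions with $|\nabla_x^i\nabla_v^jf|\le C_{ij}H^{p+is-j/2}$ for all $i,j$. By (U2), both $\mathsf A$ and $\mathsf B$ belong to $S^1$. By Leibniz's rule, $\{S^1,S^p\}\subset S^{p+\nu}$. Hence a Lie polynomial of degree $j+1$ belongs to $S^{1+j\nu}$.

This has three consequences on any set $\{H\le CK\}$.

* Along an $A$ or $B$ substep, $U$ and $|v|^2$ change by at most $C\varepsilon H$. In particular, the position stays in $\mathcal D$.
* We have $|\nabla_v^j(\tilde H_l-H)|\le C\varepsilon H^{1-j/2}$ for $j=0,1,2$.
* The right side of (2) is at most $C\varepsilon^{m+1}H\le C\varepsilon\delta H$ in absolute value.

Call the noise of a step *admissible* if each of its Gaussian vectors satisfies $\delta|G_l|^2\le K$. Let $\zeta$ be the first $n$ such that $H(Z_n)>K$ or the noise that produced $Z_n$ is not admissible.

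**Proposition 5.** *There is $b>0$ such that, whenever $H(z)\le K$,*
$$\mathbb E_z\big[e^{bH(Z_n)/2};\zeta>n\big]\le e^{2bH(z)-cn\delta}+C,\qquad \mathbb P_z(\zeta\le n)\le Cn\,e^{2bH(z)-bK/2}.$$

*Proof.* Put $\Phi_l=\tilde H_l+\lambda\,w(x)\cdot v$. For small $\lambda>0$ we have $H/2\le\Phi_l\le2H$ on $\{H\le CK\}$. Until $\lambda$ is fixed below, constants do not depend on it.

Consider one step from $z=(x,v)$ with admissible noise. Write $E=H(z)$ and $g=\delta\sum_l|G_l|^2$. Let $z_{(l)}=(x_{(l)},v_{(l)})$ be the state before substep $l$. Induction on $l$ gives
$$H(z_{(l)})\le C(E+g),\qquad |U(x_{(l)})-U(x)|+|v_{(l)}-v|^2\le C(\varepsilon E+g).$$
Up to an error $C(\delta\varepsilon E+g)$, the increment $\Phi_{l+1}(z_{(l+1)})-\Phi_l(z_{(l)})$ is at most
$$\begin{array}{ll}
C\lambda\delta|v_{(l)}|^2&\text{for type }A,\\
-c_l\lambda\delta\,(U(x_{(l)})-C)&\text{for type }B,\\
-c_l\gamma\delta\big(\tfrac12|v_{(l)}|^2-C\lambda^2U(x_{(l)})\big)+\sigma_l\,p_l\cdot G_l\quad&\text{for type }O.
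\end{array}$$
The first two lines follow from (2) and (U3). In the third, $\sigma_l=O(\sqrt\delta)$ is the noise amplitude and
$$p_l=\nabla_v\Phi_l(z_{(l)})=v_{(l)}+\lambda w(x_{(l)})+O\big(\varepsilon\sqrt{E+g}\big).$$
That line follows from Taylor's formula in $v$, the bound $|\nabla_v^2\Phi_l|\le C$, and $|w|^2\le CU$.

Let $M=\sum\sigma_lp_l\cdot G_l$ and $Q=\sum\sigma_l^2|p_l|^2\le C\delta(E+g)$. Summing over the substeps gives
$$\Phi_1(Z_1)-\Phi_1(z)\le\delta\Big[-\big(\tfrac\gamma4-C\lambda\big)|v|^2-(\lambda-C\lambda^2)U(x)+C\varepsilon E+C\Big]+Cg+M. \tag{3}$$
Fix $\lambda$ small, and then $b$ small. We obtain
$$b\big(\Phi_1(Z_1)-\Phi_1(z)\big)\le\delta(C-cE)+Cg+(bM-b^2Q).$$

Set $p_l=0$ if an earlier Gaussian vector of the step is not admissible. Then $p_l$ depends only on the noise before $G_l$, so $\mathbb Ee^{2bM-2b^2Q}=1$. Also $\mathbb Ee^{2Cg}\le e^{C'\delta}$. By Cauchy–Schwarz, $\mathcal V=e^{b\Phi_1}$ satisfies
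$$\mathbb E_z[\mathcal V(Z_1);\text{admissible noise}]\le e^{\delta(C-cE)}\mathcal V(z)\le(1-c\delta)\mathcal V(z)+C\delta. \tag{4}$$

Iterating (4) proves the first claim. Next, (4) and Markov's inequality give
$$\mathbb P_z(\zeta=n+1)\le(\mathcal V(z)+C)e^{-bK/2}+Ce^{-K/(4\delta)}.$$
Summing over $n$ proves the second claim. ∎

In particular, for fixed $z$, a small $c>0$ and $n\le e^{cK}$, we have $\mathbb P_z(\zeta\le n)\le e^{-cK}$. This proves Theorem 1(a).

## 4. Error expansions

### 4.1 Derivatives of the semigroup

Write $\|f\|_{k,p}=\max_{j\le k}\sup H^{-p}|\nabla^jf|$.

**Proposition 6.** *For every $k$ there is $k'$ such that, for every $p\geq1$, there are $p',C,c>0$ with*
$$\|P_tf-\mu(f)\|_{k,p'}\le Ce^{-ct}\|f\|_{k',p}\qquad(t\ge0,\ f\in\mathcal P).$$

We use the following known interior estimate. It follows from Hörmander's regularity theorem [Hö] and the kinetic Schauder estimates of all orders [Lo, Theorem 1.1].

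> For every $k$ there are $J$ and $C$ with the following property. Let $\psi(\tau,\xi,\omega)$ be a bounded continuous distributional solution, in the unit ball of $\mathbb R^{1+2D}$, of
> $$\partial_\tau\psi=\omega\cdot\nabla_\xi\psi+\gamma\beta^{-1}\Delta_\omega\psi+\mathbf b\cdot\nabla_\omega\psi+h,$$
> where $\mathbf b$ is smooth, $\|\mathbf b\|_{C^J}\le1$ and $h\in C^J$. Then $\psi$ is $C^k$ near $0$, and its derivatives of order at most $k$ at $0$ are bounded by $C(\|\psi\|_\infty+\|h\|_{C^J})$.

*Proof of Proposition 6.* For small $\lambda$, the function $\Phi=H+\lambda w\cdot v$ satisfies $\Phi\asymp H$, $\mathcal L\Phi\le C-cH$ and $|\nabla_v\Phi|^2\le CH$. Hence $\mathcal L\Phi^p\le C-c\Phi^p$, and (1) does not explode.

The usual argument of [MSH, HM] now applies. Transition densities are smooth by Hörmander's theorem. Every smooth path in the connected set $\mathcal D$ is a controlled trajectory of (1). So compact sets are small sets, and Harris's theorem gives
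$$|P_tf-\mu(f)|\le Ce^{-ct}\|f\|_{0,p}H^p. \tag{5}$$

Let $\phi(t)=P_tf-\mu(f)$ for $t\ge0$. Extend it to $t<0$ by $\sum_{j\le J+1}t^j\mathcal L^jf/j!-\mu(f)$. The extension is continuous, and in the sense of distributions
$$(\partial_t-\mathcal L)\phi=-\mathbf 1_{t<0}\,\frac{t^{J+1}}{(J+1)!}\mathcal L^{J+2}f .$$
The right side is of class $C^J$.

Fix $t_0\ge0$ and a point $(x_0,v_0)$ of energy $E$. For $r=cE^{-q}$, set
$$\psi(\tau,\xi,\omega)=\phi\big(t_0+r^2\tau,\ x_0-r^2\tau v_0+r^3\xi,\ v_0+r\omega\big).$$
This function solves the equation above, with $\mathbf b=-r(\nabla U+\gamma v)$. By (U2), we can choose $q$ large and $c$ small so that $H\le2E$ on the image of the unit ball and $\|\mathbf b\|_{C^J}\le1$.

The source $h$ vanishes if $t_0\ge1$. Otherwise $\|h\|_{C^J}\le CE^{p+C}\|f\|_{k',p}$ with $k'=3J+4$. Apply the interior estimate and (5). Undoing the scaling costs a factor of at most $r^{-3k}$, which is a power of $E$. ∎

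### 4.2 Proof of Theorem 1(b) and (c)

Let $\hat Pf(z)=\mathbb E_z[f(Z_1);\zeta>1]$ on $\{H\le K\}$.

**Lemma 7.** *There are differential operators $\mathcal L_j$ preserving $\mathcal P$, with $\mathcal L_0=\mathrm{Id}$, $\mathcal L_1=\mathcal L$ and $\mathcal L_j1=0$ for $j\ge1$, such that on $\{H\le K\}$*
$$\Big|\hat Pf-\sum_{j\le J}\delta^j\mathcal L_jf\Big|\le C\delta^{J+1}\|f\|_{k,p}H^{p'}.$$
*Here $k$ depends on $J$, and $C,p'$ depend on $J$ and $p$.*

*Proof.* First consider a single substep with admissible noise, started in $\{H\le CK\}$. For types $A$ and $B$, Taylor's formula along the flow gives such an expansion, since the energy at most doubles. For type $O$, use Taylor's formula in $v$ with a remainder of order $2J+2$. Restricting to admissible noise changes the Gaussian moments by $O(e^{-c/\delta})$.

Each substep maps $H^p$ to a function bounded by $CH^p$, so these expansions can be composed. Finally, killing on $\{H(Z_1)>K\}$ costs at most $C\|f\|_{0,p}K^{-q}H^{p+q}$, for any $q$. Choose $\kappa q\ge J+1$. ∎

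Call $g(t,z)$ *decaying* if each derivative satisfies $|\partial_t^i\nabla^kg|\le Ce^{-ct}H^p$, with constants depending on $i$ and $k$. Define $\phi_0=P_tf$ and, for $j\ge1$,
$$(\partial_t-\mathcal L)\phi_j=g_j:=\sum_{i=2}^{j+1}\Big(\mathcal L_i-\frac{\partial_t^i}{i!}\Big)\phi_{j+1-i},\qquad\phi_j(0)=0. \tag{6}$$

We claim that $\phi_j$ is a constant $\mu_j(f)$ plus a decaying function. For $j=0$ this follows from Proposition 6. If it holds below $j$, then $g_j$ is decaying, and we take the solution
$$\phi_j(t)=\int_0^t\mu(g_j(t'))\,dt'+\int_0^t\big(P_{t-t'}g_j(t')-\mu(g_j(t'))\big)\,dt' .$$
Proposition 6 controls its spatial derivatives, and (6) then controls its time derivatives. This proves the claim.

For a palindromic scheme with exact $O$ substeps, $\mathcal L_2=\mathcal L^2/2$. Then $g_1=0$ and $\phi_1=0$.

Put $m_\delta=\sum_{j\le J}\delta^j\mu_j(f)$ and $\tilde\phi=\sum_{j\le J}\delta^j\phi_j-m_\delta$. Lemma 7, Taylor's formula in $t$, and (6) give
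$$|\hat P\tilde\phi(t)-\tilde\phi(t+\delta)|\le C\delta^{J+2}e^{-ct}H^p\quad\text{on }\{H\le K\}. \tag{7}$$
By Proposition 5, $\sup_n\hat P^nH^p(z)\le C$ for every $p$. Therefore
$$\hat P^n\tilde\phi(0)(z)-\tilde\phi(n\delta,z)=\sum_{k<n}\hat P^{n-1-k}\big[\hat P\tilde\phi(k\delta)-\tilde\phi((k+1)\delta)\big](z)=O(\delta^{J+1}).$$
Since $\tilde\phi(0)=f-m_\delta$ and $\mathbb P_z(\zeta\le n)\le e^{-cK}$, this proves (b) with $\{\zeta>n\}$ in place of $\Omega_n$.

For (c) we use the Poisson equation method of [MST]. The function $\psi=\delta\sum_{k\ge0}\tilde\phi(k\delta)$ belongs to $\mathcal P$, with bounds uniform in $\delta$. By (7) and Lemma 7,
$$f-m_\delta=\delta^{-1}(\psi-\hat P\psi)+O(\delta^{J+1}H^p),\qquad \hat P\psi^2-(\hat P\psi)^2=O(\delta H^p).$$
Let $\psi_k=\psi(Z_k)\mathbf 1_{\zeta>k}$. The martingale differences $\Delta_k=\psi_{k+1}-\mathbf 1_{\zeta>k}\hat P\psi(Z_k)$ have variance $O(\delta)$, and
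$$\frac1n\sum_{k<n}\mathbf 1_{\zeta>k}\big(f(Z_k)-m_\delta\big)=\frac1{n\delta}\Big(\psi_0-\psi_n+\sum_{k<n}\Delta_k\Big)+O_{L^2}(\delta^{J+1}).$$
This proves (c) on $\{\zeta>n\}$.

The event $\Omega_n\setminus\{\zeta>n\}$ has probability at most $e^{-cK}$, and on it $|f(Z_k)|\le CK^p$ for $k\le n$. Its contribution to (b) and (c) is smaller than any power of $\delta$. ∎

**Remark 8.** On a bounded time interval, (a) and (b) hold for some $\kappa>0$ under weaker hypotheses. It suffices that $U$ has compact sublevel sets and that each derivative of $U$ is bounded by a constant times a power of $U$, as in [Jo].

Indeed, choose $s\geq0$ so that (U2) holds for $k\le3$. Take $m=2$, $\lambda=0$ and $\kappa=1/(2+2\nu)$. Then $\varepsilon K\le1$ and $Q\le C\delta(|v|^2+1+g)$. So (3) gives (4) with right side $e^{C\delta}\mathcal V$. The bound $\mathcal LH^p\le CH^p$ replaces (5), and the proof of (b) goes through without the decay factors.

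## 5. Breakdown: proof of Theorem 2

Here $a>2$, so $1<\theta<2$. We lift positions to $\mathbb R^{Nd}$. Put $\eta=e^{-\gamma\delta}$, $\sigma^2=(1-\eta^2)/\beta\asymp\delta$, and $p_n=v_n-\frac\delta2\nabla U(x_n)$. Then BAOAB reads
$$p_n^+=\eta p_n+\sigma G_n,\qquad x_{n+1}=x_n+\tfrac\delta2(p_n+p_n^+),\qquad p_{n+1}=p_n^+-\delta\nabla U(x_{n+1}). \tag{8}$$
Given the initial state, any sequence of positions $\bar x_0=x_0,\bar x_1,\dots,\bar x_m$, with no collision before time $m$, determines values $\bar p_n,\bar p_n^+,\bar G_n$ for $n<m$ through (8). Its *action* is $I=\sum_{n<m}|\bar G_n|^2$.

**Lemma 9.** *Suppose that $m\le\delta^{-2}$, that all pair distances in $\bar x_n$ are at least $\delta$ for $n<m$, and that particles 1 and 2 coincide on the torus in $\bar x_m$. Then for $0<r\le1$,*
$$\mathbb P\big(r_{12}(x_m)\le r\big)\ge e^{-I-Cm|\log\delta|}\,r^d .$$

*Proof.* Let $\varrho=\delta^{a+5}$. Suppose $|x_i-\bar x_i|\le\varrho$ for all $i\le n$, where $n<m$. On these balls $|\nabla^2U|\le C\delta^{-a-2}$. From
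$$p_{i+1}=2(x_{i+1}-x_i)/\delta-p_i-\delta\nabla U(x_{i+1})$$
we get $|p_n-\bar p_n|\le Cn\varrho\,\delta^{-a-1}\le C\delta^2$.

So each point of the ball $B(\bar x_{n+1},\varrho)$ is reached by a noise with $|G_n-\bar G_n|\le1$. The conditional density of $x_{n+1}$ on this ball is therefore at least $e^{-|\bar G_n|^2-1}$. Multiply these bounds over $n$. In the last ball, the set $\{r_{12}\le r\}$ has volume at least $c\varrho^{Nd}r^d$. ∎

**Lemma 10.** *Fix $E_0$. From every state with $H\le E_0$ there is a sequence as in Lemma 9 with*
$$m\le C\delta^{-1}|\log\delta|,\qquad I\le C\delta^{-\theta}|\log\delta|^3 .$$

*Proof.* We make two particles bounce along a closed geodesic and slowly feed energy into this motion.

*Step 1: a one-dimensional model.* For $q\in[0,L]$, let $Y(q)$ be the configuration with particles 1 and 2 at $\pm\frac q2\mathbf e_1$. The other particles sit at fixed distinct points off the circle $\mathbb R\mathbf e_1/L\mathbb Z$. Collisions occur exactly at $q=0$ and $q=L$, and the vector $Y'$ is constant.

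Choose a smooth $F$ on $(0,L)$ with $F(L-q)=-F(q)$ and $F=-2u_0'$ near $0$. Then
$$-\nabla U(Y(q))=F(q)Y'+\mathbf b(q),$$
where $\mathbf b$ is Lipschitz on $[0,L]$.

For a large constant $\Lambda$, put
$$V=\Lambda\delta^{-\theta/2},\qquad\ell=\delta V=\Lambda\delta^{2/(a+2)},\qquad M=\lceil2L/\ell\rceil .$$
Let $g(\pi)=\eta\pi+(1+\delta-\eta)\max(-4V,\min(\pi,4V))$. This is an odd increasing bijection. It satisfies $|g(\pi)-\eta\pi|\le C\delta V$, and $g(\pi)=(1+\delta)\pi$ for $|\pi|\le4V$.

Consider the recursion
$$q_{n+1}=q_n+\tfrac\delta2\big(\pi_n+g(\pi_n)\big),\qquad\pi_{n+1}=g(\pi_n)+\delta F(q_{n+1}),$$
with initial data in the rectangle $\mathcal Q=[L/4,3L/4]\times[-1,1]$. The centre of $\mathcal Q$ is a fixed point. Let $n_*\le\infty$ be the first $n$ such that $q_n\notin(0,L)$ for some initial point in $\mathcal Q$.

*Step 2: if $j+M<n_*$, then $|\pi_j|<3V$ on all of $\mathcal Q$.* Suppose not. By symmetry and continuity, there is a segment $\Gamma\subset\mathcal Q$ on which $\pi_j$ stays in $[V,3V]$ and attains both endpoints.

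Fix a point of $\Gamma$ and let $\mathcal I=[\ell/8,L-\ell/8]$. Follow the orbit forward and backward from time $j$ until it leaves $\mathcal I$. As long as $|\pi_i-\pi_j|\le V/10$, positions increase by at least $0.9\ell$ per step. So there are at most $M$ such steps, and the total change of $\pi$ is at most
$$4V\delta M+C\delta\sum_{k\ge0}(\ell/8+0.9k\ell)^{-a-1}\le C+C\Lambda^{-a-2}V .$$
This is less than $V/10$ when $\Lambda$ is large and $\delta$ is small. By induction, the bound $|\pi_i-\pi_j|\le V/10$ persists until the orbit leaves $\mathcal I$.

Let $j_-$ be the last time $i\le j$ with $q_i\notin\mathcal I$. It exists because $|\pi_0|\le1$. Let $j_+$ be the first such time after $j$. Then $j_+\le j+M<n_*$, and $|\pi_i-\pi_j|\le V/10$ for $j_-\le i<j_+$.

All positions up to time $j_+$ lie in $(0,L)$. Hence
$$q_{j_-}\in(0,\ell/8),\qquad q_{j_+}\in(L-\ell/8,L),\qquad q_i\in(0.9\ell,L-0.9\ell)\quad(j_-<i<j_+).$$
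It follows that $j_-$ and $j_+$ are locally constant on $\Gamma$, and therefore constant.

Thus every orbit from $\Gamma$ covers a distance $L+O(\ell)$ in the same number of steps. But one of these orbits has speed at most $1.1V$ during those steps, and another has speed at least $2.9V$. This is a contradiction.

*Step 3: an exact collision.* If $j+M<n_*$, Step 2 shows that $(q_0,\pi_0)\mapsto(q_j,\pi_j)$ is injective on $\mathcal Q$, with Jacobian $(1+\delta)^j$. Its image has area at most $6VL$, while $\mathcal Q$ has area $L$. Hence
$$n_*\le C\delta^{-1}|\log\delta| .$$

The function $q_{n_*}$ is continuous on $\mathcal Q$. It equals $L/2$ at the centre and takes a value outside $(0,L)$. So some orbit has $q_{n_*}\in\{0,L\}$. Fix that orbit.

Its steps have length at most $L$, so $|\pi_n|\le2L/\delta$ and $|F(q_n)|\le C\delta^{-2}$ for $n<n_*$. Thus $q_n$ stays at distance at least $c\delta^{2/(a+1)}\ge\delta$ from $\{0,L\}$ for $n<n_*$. By Step 2, and since $M\le CV$ when $\theta>1$,
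$$\sum_{n<n_*}|q_{n+1}-q_n|\le4\ell n_*+ML\le CV|\log\delta| . \tag{9}$$

*Step 4: the action.* Let $t_1=\delta\lceil1/\delta\rceil$. Choose a path $y:[0,t_1]\to\mathcal D$ such that $(y,\dot y)$ goes from $(x_0,p_0)$ to $(Y(q_0),\pi_0Y')$. By connectedness and compactness, we may take it uniformly bounded in $C^3$ and contained in a fixed compact subset of $\mathcal D$.

Set $\bar x_n=y(n\delta)$ and $d_n=\bar p_n-\dot y(n\delta)$. By (8),
$$d_0=0,\qquad d_{n+1}=-d_n-\delta\nabla U(\bar x_{n+1})+O(\delta^2).$$
So $d_{n+2}=d_n+O(\delta^2)$, and $d_n=O(\delta)$ throughout. Hence $\sigma\bar G_n=O(\delta)$, and this part has action $O(1)$.

Now restart the index, and follow $\bar x_n=Y(q_n)$ in the appropriate lift. Writing $\bar p_n=\pi_nY'+d_n$, we have
$$d_0=O(\delta),\qquad\bar p_n^+=g(\pi_n)Y'-d_n,\qquad d_{n+1}=-d_n+\delta\mathbf b(q_{n+1}).$$
Pairing consecutive steps and using (9) gives $|d_n|\le C\delta V|\log\delta|$. Therefore $|\sigma\bar G_n|\le C\delta V|\log\delta|$. The action of this part is at most
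$$Cn_*\delta V^2|\log\delta|^2\le C\delta^{-\theta}|\log\delta|^3 .\qquad∎$$

*Proof of Theorem 2.* Apply Proposition 5 with an exponent $\kappa'\in(\kappa,\theta)$. It gives a constant $E_0$ such that, from any state with $H\le2\delta^{-\kappa}$, the chain lies in $\{H\le E_0\}$ after $\lceil\delta^{-3}\rceil$ steps with probability at least $1/2$.

Choose $a'\in(d,a)$, and set $r=n^{-1/a'}$ and $n_1=\lceil\delta^{-4}\rceil$. By Lemmas 9 and 10, from any state with $H\le2\delta^{-\kappa}$ the chain visits $\{r_{12}\le r\}$ in fewer than $n_1$ steps with probability at least
$$p=\exp(-C\delta^{-\theta}|\log\delta|^3)\,n^{-d/a'} .$$
At such a visit, $H\ge cn^{a/a'}>n\delta^{-\kappa}$.

Start an attempt of length $n_1$ whenever $H\le2\delta^{-\kappa}$ and no attempt is in progress. Suppose that the average of $H$ is at most $\delta^{-\kappa}$. Then $H(Z_k)\le2\delta^{-\kappa}$ for at least $n/2$ indices $k<n$. So at least $n/(4n_1)$ attempts are completed before time $n$, and all of them fail.

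By the strong Markov property, this has probability at most $\exp(-pn/(4n_1))$. For $n\ge\exp(\delta^{-\theta}|\log\delta|^4)$, that is at most $\exp(-n^c)$. ∎

## 6. Large systems: proof of Theorem 3

In this section $U=\sum_{i<j}u(x^i-x^j)$, and all constants are independent of $N$ and $L$. We repeatedly use the following packing fact.

**(P)** For $t\ge1$, the particles with $h_i\le t$ are $t^{-1/a}$-separated. So a ball of radius $R\ge1$ contains at most $CR^3t^{3/a}$ of them.

### 6.1 An equilibrium estimate

The next lemma is in the spirit of Ruelle's superstability estimates [Ru]. We prove it directly.

**Lemma 11.** *There are $c,k_0>0$ such that, for any particle number $N\le2\rho L^3$, any ball $B$ of radius $R\ge2$, any $k\ge k_0\log R$ and any $K\ge0$,*
$$\mu\Big(\sum_{x^i\in B}h_i\mathbf 1_{h_i>k}>K\Big)\le e^{-c(K+k)} .$$

*Proof.* Let $\mathcal Z_m=\int e^{-\beta U}$ be the configuration integral for $m$ particles. Take any $m\le N$ points. Balls of a small fixed radius around them cover at most a quarter of the torus. By Markov's inequality, outside another quarter there are at most $C$ points within distance $1$. On the remaining half, inserting a particle costs energy at most $C$. Hence
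$$\mathcal Z_{m+1}\ge cL^3\mathcal Z_m .$$

Call particle $i$ *hot* if $h_i>k$. Let $S$ be the set of hot particles joined to a hot particle in $B$ by a chain of hot particles with consecutive distances at most $2$.

If a pair at distance at most $2$ meets $S$, then its member with the larger value of $h$ belongs to $S$. By (P), there are at most $C\sum_{i\in S}h_i^{3/a}$ such pairs. Since $u(y)\ge c|y|^{-a}-C$ for $|y|\le2$ and $a>3$, we get for large $k_0$
$$U(x)\ge U(x^{S^c})+c\sum_{i\in S}h_i .$$

On the event in the lemma, $n=|S|\ge1$ and $\sum_{i\in S}h_i\ge(K+nk)/2$. Counting trees on $S$ with an extra root representing $B$, the possible positions $x^S$ have volume at most $(n+1)^{n-1}(CR^3)^n$. So the probability is at most
$$\sum_{n\ge1}\binom Nn(n+1)^{n-1}(CR^3)^n\frac{\mathcal Z_{N-n}}{\mathcal Z_N}e^{-c(K+nk)}\le\sum_{n\ge1}(CR^3)^ne^{-c(K+nk)} .$$
This gives the claim when $k_0$ is large. ∎

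### 6.2 Proof of Theorem 3(a)

Keep $K=\delta^{-\kappa}$ and $\varepsilon=\delta K^\nu$. Set
$$k=|\log\delta|^2,\qquad R_0=10T/\delta+20,\qquad R=2R_0 .$$

*Step 1: localizing the discretization.* Fix a point $y$ of the torus. Let $\chi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $B(y,R_0)$ and supported in $B(y,R_0+1)$, with uniformly bounded derivatives. Put
$$U_{\rm in}=\sum_{i<j}\chi(x^i)\chi(x^j)u(x^i-x^j),\qquad U_{\rm out}=U-U_{\rm in},$$
$$\mathsf A=\tfrac12|v|^2+U_{\rm out},\qquad\mathsf B=U_{\rm in}.$$

Let $Z^y$ be the BAOAB chain whose $A$ and $B$ substeps are the exact Hamiltonian flows of $\mathsf A$ and $\mathsf B$. It has the same initial state and noise as $Z$, and we kill it if a flow reaches a collision. This chain makes a discretization error only near $y$.

Let $\mathcal W_n$ be the total change of $H$ during the deterministic substeps of the first $n$ steps of $Z^y$. These substeps are injective and preserve volume, and the $O$ substep preserves $\mu$. Induction over the substeps gives Jarzynski's relation in the form
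$$\mathbb E\big[e^{-\beta\mathcal W_n}f(Z_n^y);\text{ not killed}\big]\le\mu(f),\qquad f\ge0. \tag{10}$$

*Step 2: good steps.* Realize each $O$ substep in continuous time as $v^i(t)=e^{-\gamma t}(v^i+M^i(t))$, where
$$M^i(t)=\sqrt{2\gamma/\beta}\int_0^te^{\gamma t'}dW^i(t').$$
The variables $g_i=\sup_{t\le\delta}|M^i(t)|^2$ are independent and have uniformly exponential tails.

For a step starting at $z$, put $\bar e_i=e_i(z)+g_i$. Call the step *good* if
$$\sum_{x^i\in B}\bar e_i\mathbf 1_{\bar e_i>k}\le K\quad\text{for every ball }B\text{ of radius }R,$$
where positions are taken at the start of the step. We claim that for some $c_1>0$,
$$\mathbb P(\text{a step from }z\sim\mu\text{ is not good})\le CNe^{-c_1K}. \tag{11}$$

It suffices to consider $CN$ balls of radius $R+1$. In each ball, the sum is at most four times the total of the three sums $\sum\xi_i\mathbf 1_{\xi_i>k/4}$, with $\xi_i=h_i$, $|v^i|^2$ and $g_i$.

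By Lemma 11, the first sum is at most $K/12$ outside an event of probability $e^{-cK}$. When it is, (P) shows that the ball contains at most $CR^3k$ particles. Given such positions, each of the other two sums has an exponential moment bounded by $(1+Ce^{-ck})^{CR^3k}\le2$. This proves (11).

In a good step, $\bar e_i\le K$ for all $i$, and each ball of radius $R$ contains at most $CR^3k$ particles. During the step, let $e_i(t)$ be the local energy computed with the neighbours that were within distance $2$ at its start.

As long as $e_i(t)\le4\bar e_i$ for all $i$, displacements are at most $C\delta K^{1/2}\le1/4$. So no other pairs interact, and $|\dot e_i|\le CK^\nu e_i$ in the deterministic substeps. In the $O$ substep, $|v^i(t)|^2\le2|v^i|^2+2g_i$. By continuity,
$$e_i(t)\le3\bar e_i\quad\text{throughout a good step}. \tag{12}$$
In particular, no collision occurs.

*Step 3: bounds on Poisson brackets.* We use tensor contractions indexed by trees. A *tree term* has $p\ge1$ force vertices and $q\ge0$ velocity leaves. A force vertex of degree $l$ carries $\nabla^lU_{\rm in}$ or $\nabla^lU_{\rm out}$, and at least one carries $U_{\rm in}$. A velocity leaf carries $v$. Indices are contracted along the edges. The *order* of the term is $j=2(p-1)+q$.

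The bracket $\{\mathsf A,\mathsf B\}=v\cdot\nabla U_{\rm in}$ is a tree term of order $1$. Bracketing with $|v|^2/2$ adds a velocity leaf. Bracketing with a potential replaces a velocity leaf by a force vertex. Each operation raises the order by one. So every Lie polynomial of degree $j+1\ge2$ is a fixed linear combination of tree terms of order $j$.

We claim that, throughout a good step, a tree term $\mathcal T$ of order $j\geq1$ satisfies
$$|\mathcal T|+|\Delta_v\mathcal T|\le C\big(R^3k^{2+j\nu}+K^{1+j\nu}\big). \tag{13}$$

Expand $\mathcal T$ as a sum over labellings of its edges by particles. In a nonzero term, all labels started the step in $B(y,R)$.

Consider a force vertex of degree $l$, and fix the label $i$ of one of its edges. By (12), the sum of the absolute values of its entries over the other labels is at most
$$C\sum_{i':\,r_{ii'}\le1}r_{ii'}^{-a-l}\le C\bar e_i^{\,1+ls}.$$
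A velocity leaf with label $i$ is bounded by $C\bar e_i^{\,1/2}$. The exponents add up to $p+s(2(p-1)+q)+q/2=1+j\nu$.

Fix one edge and its label $i$, and sum over the other labels from the leaves inward. At least one endpoint of the fixed edge is a force vertex, so the result is at most $C\bar e_iK^{j\nu}$. Hence the labellings in which some label has $\bar e_i>k$ contribute at most $CK^{1+j\nu}$.

For the remaining labellings, the same summation with $k$ in place of $K$ gives at most $CR^3k\cdot k^{1+j\nu}$. Finally, $\Delta_v$ removes two velocity factors and forces their labels to agree. Since $\bar e_i\ge1$, the same bound applies. This proves (13).

*Step 4: the work is small.* Apply Lemma 4 to the present $\mathsf A$ and $\mathsf B$, and write $\mathcal R_l=\tilde H_l-H$. By (13), a tree term of order $j$ multiplied by $\delta^j$ is at most
$$\delta^{j-3}|\log\delta|^C+C\varepsilon^jK .$$
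Choose $m$ so large that the error (2) is at most $\delta$ in each substep of a good step.

The cyclic products for $l=1$ and $l=3$ are palindromic. So $\mathcal R_1$ and $\mathcal R_3$ contain only orders $j\ge2$.

We also have $v\cdot\nabla_v\mathcal T=q\mathcal T$. Moreover, if $\mathcal T$ and $\mathcal T'$ have orders $j$ and $j'$, then $\nabla_v\mathcal T\cdot\nabla_v\mathcal T'$ is a sum of tree terms of order $j+j'$: delete a velocity leaf from each tree and join the two free edges.

Since $\kappa>1$, there is therefore $\iota>0$ such that, throughout a good step,
$$|\mathcal R_1|+|v\cdot\nabla_v\mathcal R_3|+|\Delta_v\mathcal R_3|+|\nabla_v\mathcal R_3|^2\le\delta^\iota K .$$

Suppose the first $n\le T/\delta$ steps are good. Summing (2) gives
$$\mathcal W_n=\mathcal R_1(Z_0^y)-\mathcal R_1(Z_n^y)+\sum_{O\text{ substeps}}(\text{increment of }\mathcal R_3)+O(T).$$
By Itô's formula, this equals $O(\delta^\iota K+1)$ plus the terminal value of a continuous local martingale. On the event considered, its quadratic variation is at most $C\delta^\iota K$. The exponential martingale inequality yields
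$$\mathbb P\Big(\text{the first }n\text{ steps are good and }\mathcal W_n>\frac{c_1K}{2\beta}\Big)\le e^{-K}.$$

Now apply (10), with $f(z)$ the probability that a step from $z$ is not good. By (11), the probability that step $n+1$ is the first step that is not good is at most
$$e^{-K}+CNe^{-c_1K/2}. \tag{14}$$

*Step 5: returning to the original chain.* Take $CN$ centres $y$ whose unit balls cover the torus. Suppose that, for each centre, every step of $Z^y$ starting at a time $n\le T/\delta$ is good. By (14), this fails with probability at most $N^2e^{-cK}$.

We claim that after $l\le5T/\delta$ substeps, for every centre $y$, any particle lying in $B(y,R_0-2l)$ in either $Z$ or $Z^y$ has the same position and velocity in both chains. Assume this holds at $l$.

* An $O$ substep preserves the agreement, because the noise is shared.
* In a $B$ substep, a particle in $B(y,R_0-2l-2)$ has the same neighbours in both chains, and $\chi=1$ near all of them. So the two forces agree.
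* For an $A$ substep, note first that every particle of $Z$ agrees with its counterpart in some $Z^{y'}$. So displacements are at most $1/4$ in all the chains. A particle ending in $B(y,R_0-2l-2)$ in either chain therefore had the same initial data in both. The force from $U_{\rm out}$ vanishes along its path, so the two paths agree.

This proves the claim. Since $R_0-2l\ge20$, each $e_i(Z_n)$ equals $e_i(Z_n^y)\le K$ for some centre $y$. Finally, $\min(1,N^2e^{-cK})\le Ne^{-cK/2}$. ∎

### 6.3 Proof of Theorem 3(b)

Put $t=\delta^{-\theta}$, $r_*=t^{-1/a}$ and $r=N^{-1/a}$. Note that
$$\delta t^{1/2}=\delta^2t^{1+1/a}=r_* .$$
By (8), the positions after one step are
$$x_1^i=x^i-\tfrac{1+\eta}4\delta^2\nabla_iU(x)+\sigma'\xi^i,\qquad\sigma'\asymp\delta,$$
where the $\xi^i$ are independent standard Gaussian vectors, independent of $x$. We regard $\xi^i$ as a mark carried by particle $i$.

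Say that a pair *crashes* if its initial distance is at most $1$ and its distance after one step is at most $r$. A crash implies $\max_ie_i(Z_1)\ge N$.

Call particle $j$ *regular* if $|\xi^j|^2\le t$ and all particles within distance $3$ of $x^j$, including $j$, have $h\le t$. Take a unit ball, and let $\Sigma$ be the sum of $h_i\mathbf 1_{h_i>t}$ over the concentric ball of radius $4$. By (P), at most $(Ct^{3/a}+\Sigma)\mathbf 1_{\Sigma>0}$ particles of the unit ball violate the second condition. By Lemma 11, this number has expectation at most $Ce^{-ct}$.

Summing over unit balls and using exchangeability, a given particle is irregular with probability at most $Ce^{-ct}$. The same holds for $N+1$ particles in the same torus. There are two consequences.

First, outside an event of probability $Ce^{-ct}$, at least $N/2$ particles are regular.

Second, in the larger system $h_{N+1}\le t$ with probability at least $1/2$. On that event the interaction energy of particle $N+1$ is at least $-Ct$. Hence
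$$\mathcal Z_{N+1}\le2e^{Ct}L^3\mathcal Z_N. \tag{15}$$

In the system of $N+1$ particles, let $\mathcal E_i$ be the event that all of the following hold, with $C_0$ a large constant:

* particle $i$ belongs to a crashing pair;
* at most $C_0t$ particles lie within distance $2$ of $x^i$;
* after deleting particle $i$ and recomputing the forces, no pair crashes.

Deleting a particle farther than $2$ from $x^i$ cannot affect a crashing pair that contains $i$. So at most $C_0t$ of the events $\mathcal E_i$ occur together, and
$$\mathbb P(\mathcal E_{N+1})\le C_0t/N. \tag{16}$$

Let $P_*$ be the probability that the $N$-particle system has no crashing pair and at least $N/2$ regular particles. Given such a configuration, insert a particle at a point $x$ with $r_*/3<|x-x^j|<r_*/2$ for some regular $j$. These shells are disjoint and have total volume at least $cNr_*^3$.

For $i\ne j$ we have $|x-x^i|\ge r_{ij}/2$. So the insertion energy is at most $Ct$, and the forces on $j$ and on the new particle are at most $Ct^{1+1/a}$. By (P), the neighbour condition in $\mathcal E_{N+1}$ holds.

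After one step, the mean position of the new particle is within $Cr_*$ of $x_1^j$. Its mark therefore makes it crash with $j$ with probability at least
$$c\,r^3e^{-Cr_*^2/\delta^2}=c\,r^3e^{-Ct}.$$
Together with (15), this gives
$$\mathbb P(\mathcal E_{N+1})\ge\frac{\mathcal Z_N}{\mathcal Z_{N+1}}\,P_*\,cNr_*^3\,e^{-Ct}r^3\ge e^{-C't}r^3P_* .$$
Comparing with (16), we obtain $P_*\le e^{Ct}/(Nr^3)=e^{Ct}N^{-(1-3/a)}$. Adding the exceptional probability $Ce^{-ct}$ proves (b). ∎
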